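\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sF}{\mathsf{F}}
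\newcommand{\sN}{\mathsf{N}}

\title[Prime subgroupoids and maximal subgroups]
{Prime subgroupoids and maximal subgroups\\ of topological full groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the subgroups of a topological full group which contain the
alternating group of a wide open subgroupoid with infinite orbits.
Each of them lies between the alternating group and the normalizer of a
unique intermediate subgroupoid.
This extends Matui's maximality criterion for prime subgroupoids from
shifts of finite type to all minimal ample groupoids with Cantor unit
space, and gives a criterion which does not assume primeness.
We show that every minimal purely infinite groupoid has prime minimal AF
subgroupoids, answering a question of Matui.
For the groupoid of an irreducible shift of finite type, we prove that
every minimal wide open subgroupoid is isomorphic to a proper prime one,
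and we determine the isomorphism types of the fully amplified maximal
subgroups.
In particular, every fully amplified subgroup of Thompson's group $V$
acting minimally is isomorphic to a maximal subgroup of $V$.
The amenable maximal subgroups of $V$ are, up to isomorphism, exactly the
topological full groups of minimal AF groupoids with Cantor unit space.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Many maximal subgroups of Thompson's group $V$, and of other topological
full groups, are normalizers of open subgroupoids.
The subgroupoids involved are usually prime, meaning that no open
subgroupoid lies strictly between them and the ambient groupoid.
We address two questions about this construction:
when the normalizer is maximal, and which groupoids occur as prime
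subgroupoids.
We answer the first for arbitrary minimal ample groupoids with Cantor unit
space, and the second for the groupoids of irreducible shifts of finite type
(SFT groupoids).

Belk, Bleak, Quick and Skipper \cite{BBQS} constructed maximal subgroups of
$V$ from type systems, and Grigorchuk and Vorobets \cite{GV} studied
stabilizers of closed sets and of clopen partitions.
For almost finite and purely infinite groupoids, Matui treated inclusions
$\cG\subset\cG\rtimes\Z/p$ in \cite{Ma26a} and closed-set stabilizers in
\cite{Ma26b}.
Our starting point is his paper \cite{Ma26c} on SFT groupoids.
It proves that a proper prime subgroupoid is minimal, or comes from a clopen
bipartition, or has a unique nonempty proper closed invariant set, which is
nowhere dense.
It also gives a maximality criterion for the normalizer, and constructs
continuum many minimal prime subgroupoids, all purely infinite.
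Whether a minimal prime subgroupoid can be AF is left open there
\cite[Remark 4.2]{Ma26c}.

All groupoids in this introduction are ample, second countable, Hausdorff
and effective, with Cantor unit space.
We write $\sF(\cH)$ for the topological full group of $\cH$,
$\sD(\cH)$ for its commutator subgroup, and $\sA(\cH)$ for Nekrashevych's
alternating group \cite{Ne}.
For a wide open subgroupoid $\cG\subset\cH$, let $\sN(\cG)$ be the
normalizer of $\sF(\cG)$ in $\sF(\cH)$.

\begin{maintheorem}\label{intro:overgroups}
Let $\cG\subset\cH$ be a wide open subgroupoid whose orbits are infinite.
\begin{enumerate}
\item For every group $L$ with $\sA(\cG)\subset L\subset\sF(\cH)$, there is
a unique open subgroupoid $\cK$ with $\cG\subset\cK\subset\cH$ and
\[
\sA(\cK)\subset L\subset\sN(\cK).
\]
\item Suppose that $\cG\neq\cH$, let $\Gamma$ be a group with
$\sA(\cH)\subset\Gamma\subset\sF(\cH)$, and put
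$N_\Gamma:=\Gamma\cap\sN(\cG)$.
Then $N_\Gamma\neq\Gamma$.
It is maximal in $\Gamma$ if and only if $N_\Gamma\sA(\cH)=\Gamma$ and
$N_\Gamma$ normalizes no open subgroupoid strictly between $\cG$ and $\cH$.
\end{enumerate}
\end{maintheorem}

This combines Theorems~\ref{thm:overgroups} and~\ref{thm:criterion}.
For prime subgroupoids, the assumption on orbits can be dropped
(Corollary~\ref{cor:prime}).

\begin{maincorollary}\label{intro:prime}
Let $\cH$ be minimal, let $\cG\subsetneq\cH$ be prime, and let
$\sA(\cH)\subset\Gamma\subset\sF(\cH)$.
Then $\Gamma\cap\sN(\cG)$ is proper in $\Gamma$, and it is maximal if and
only if $(\Gamma\cap\sN(\cG))\sA(\cH)=\Gamma$.
In particular, $\sA(\cH)\cap\sN(\cG)$ is a maximal subgroup of $\sA(\cH)$.
\end{maincorollary}

For an SFT groupoid one has $\sA(\cH)=\sD(\cH)$, and this is the criterion
of \cite[Corollary 6.11]{Ma26c}.
The proof follows the strategy of \cite[Proposition 5.10]{BBQS} and
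\cite[Section 6]{Ma26c}, where the transpositions or three-cycles in $L$
define an equivalence relation on finite paths.
We define the relation on cosets of $\cG$ instead, so that neither a graph
nor a comparison property is needed.
The conclusion of Theorem~\ref{intro:overgroups} (1) has the same form as
the sandwich classification of overgroups in linear groups \cite{Bo}.

We next turn to the second question.
Call a homomorphism $\phi:H_0(\cG)\to H_0(\cH)$ \emph{admissible} if it
preserves the unit class and, for every nonempty clopen set
$A\subset\cG^{(0)}$, each element of $H_0(\cH)$ equals $\phi[1_B]$ for some
nonempty clopen $B\subset A$.
When $\cH$ is minimal and purely infinite, every wide open inclusion induces
an admissible homomorphism.
For minimal AF groupoids, this is the only obstruction to a prime embedding.

\begin{maintheorem}\label{intro:AF}
Let $\cH$ be minimal and purely infinite, let $\cG$ be minimal and AF, and
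let $\phi:H_0(\cG)\to H_0(\cH)$ be admissible.
Then there is an isomorphism, inducing $\phi$, of $\cG$ onto a proper prime
wide open subgroupoid $\cG'\subset\cH$ with $\sN(\cG')=\sF(\cG')$.
Every group between $\sD(\cH)$ and the kernel of the index map has continuum
many pairwise nonisomorphic locally finite maximal subgroups.
\end{maintheorem}

This is proved in Section~\ref{sec:AF}.
It answers the question of \cite[Remark 4.2]{Ma26c} affirmatively for every
SFT groupoid, and it also applies to the Brin--Thompson groups $nV$.
The closest earlier result is in \cite{Ma26a}, where orbit-breaking
subgroupoids of Cantor minimal $\Z$ systems give locally finite maximal
subgroups of amenable topological full groups.

To state the result for SFT groupoids, we need three more terms.
A groupoid is of \emph{graph type} if it is isomorphic to a compact open
reduction of the groupoid of a countable row-finite graph without sinks.
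A wide open subgroupoid $\cG\subset\cH$ is \emph{exceptional} if it has
exactly one nonempty proper closed invariant set $Y$, this set is nowhere
dense, and $\cG$ and $\cH$ have the same reduction to the complement of $Y$.
A subgroup of $\sF(\cH)$ is \emph{fully amplified} if it equals $\sF(\cG)$
for some wide open subgroupoid $\cG$.

\begin{maintheorem}\label{intro:SFT}
Let $\cH$ be an irreducible SFT groupoid.
\begin{enumerate}
\item For a minimal groupoid $\cG$, the following are equivalent.
\begin{enumerate}
\item $\cG$ is isomorphic to a wide open subgroupoid of $\cH$.
\item $\cG$ is isomorphic to a proper prime wide open subgroupoid
$\cG'\subset\cH$ with $\sN(\cG')=\sF(\cG')$.
\item $\cG$ is of graph type, and there is an admissible homomorphism
$H_0(\cG)\to H_0(\cH)$.
\end{enumerate}
\item Up to isomorphism, the fully amplified maximal subgroups of $\sF(\cH)$
acting minimally are exactly the groups $\sF(\cG)$, where $\cG$ is as in
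\textup{(1)} and $\rank H_1(\cG)\geq\rank H_1(\cH)$.
\item Every exceptional subgroupoid $\cG\subset\cH$ is isomorphic to a prime
exceptional one, and $\sF(\cG)$ is isomorphic to a maximal subgroup of
$\sF(\cH)$.
\end{enumerate}
\end{maintheorem}

The proof is completed in Section~\ref{sec:types}.
Thus, up to isomorphism, the trichotomy of \cite[Theorem 4.1]{Ma26c} has a
full converse.
Taking $\cG=\cH$ shows that $\sF(\cH)$ is isomorphic to one of its own
maximal subgroups.
For Thompson's group, which we write $V_2$ from now on, the homological
conditions disappear.

\begin{maincorollary}\label{intro:V}
\begin{enumerate}
\item The topological full group of every minimal groupoid of graph type is
isomorphic to a maximal subgroup of $V_2$.
This includes every fully amplified subgroup of $V_2$ acting minimally.
\item A maximal subgroup of $V_2$ either contains a nonabelian free group or
is locally finite.
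Up to isomorphism, the locally finite ones are exactly the groups
$\sF(\cG)$ with $\cG$ minimal and AF.
\end{enumerate}
\end{maincorollary}

See Corollaries~\ref{cor:V} and~\ref{cor:amenable}; the former lists all
fully amplified maximal subgroups of $V_2$ up to isomorphism.
Nyland and Ortega \cite[Theorem 11.16]{NO19} showed that the groups in (1)
embed in $V_2$.
Maximal embeddings were known for particular families, including
Higman--Thompson groups \cite[Examples 6.16--6.18 and Theorem 7.5]{BBQS}.
We do not classify the maximal subgroups which are not fully amplified,
except for the description in Theorem~\ref{intro:overgroups} of those
containing some $\sA(\cG)$.

Section~\ref{sec:prelim} collects the results we quote.
Section~\ref{sec:overgroups} describes overgroups and proves the maximality
criteria.
Section~\ref{sec:AF} constructs prime AF subgroupoids, and
Section~\ref{sec:SFT} constructs the remaining prime subgroupoids of SFT
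groupoids.
Section~\ref{sec:types} derives the classification results.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Ample groupoids and their full groups}

Unless stated otherwise, an ample groupoid is second countable, Hausdorff and
effective, and its unit space is a Cantor set.
By a bisection we always mean a compact open bisection.
An ample groupoid is the groupoid of germs of the partial homeomorphisms
defined by its bisections.
We write $s$ and $r$ for the source and range maps, and $X$ for the unit
space of the ambient groupoid $\cH$.
A subgroupoid is wide if it contains $X$.
For a wide open subgroupoid $\cK$ and an open set $U\subset\cH$, the
subgroupoid $\cK\vee U$ which they generate is again open.

For $\alpha\in\sF(\cH)$, let $U_\alpha$ be the bisection implementing
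$\alpha$.
We say that $\alpha$ normalizes $\cK$ if $U_\alpha\cK U_\alpha^{-1}=\cK$.
For groupoid homology and the index map $I:\sF(\cH)\to H_1(\cH)$, see
\cite{Ma12}.
We abbreviate the class $[1_A]\in H_0(\cH)$ to $[A]$.

A \emph{frame} is a tuple $(U_1,\dots,U_n)$ of nonempty bisections with a
common source and pairwise disjoint ranges.
Its \emph{levels} are the sets $r(U_i)$, and its \emph{matrix units} are the
bisections $U_iU_j^{-1}$.
The matrix units form a multisection in the sense of \cite{Ne}.
A frame defines a homomorphism $S_n\to\sF(\cH)$, under which $\pi$ acts by
$U_{\pi(i)}U_i^{-1}$ on $r(U_i)$ and trivially elsewhere.
The group $\sA(\cH)$ is generated by the three-cycles of frames.
It is normal in $\sF(\cH)$ and contained in $\sD(\cH)$.
If $\cH$ is minimal and either almost finite or purely infinite, then
$\sD(\cH)$ is simple \cite[Theorems 4.7 and 4.16]{Ma15}, so
$\sA(\cH)=\sD(\cH)$.

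\begin{theorem}[{\cite[Theorems 3.9 and 3.10]{Ma15}}]\label{thm:iso}
For $i=1,2$, let $\cG_i$ be a minimal ample groupoid and let
$\sD(\cG_i)\subset\Gamma_i\subset\sF(\cG_i)$.
If $\Gamma_1\cong\Gamma_2$, then $\cG_1\cong\cG_2$.
\end{theorem}

\subsection{AF and purely infinite groupoids}

A \emph{tower partition} is a finite family of frames, called towers, whose
levels partition the unit space.
We normalize each tower so that $U_1$ is a level, called its \emph{base}.
The union of all matrix units is a compact open principal subgroupoid.
A tower partition \emph{refines} another if every matrix unit of the latter
is a union of matrix units of the former.

A groupoid $\cG$ is AF if it is an increasing union of wide compact open
principal subgroupoids.
In this case, every tower partition has a refinement in which a prescribed
bisection is a union of matrix units; see \cite[Section 3]{GPS}.
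Moreover, $\sF(\cG)$ is locally finite, $H_1(\cG)=0$, and $\cG$ has an
invariant probability measure.
Minimal AF groupoids are classified by the ordered group $H_0$ with its unit
class, and the invariants which occur are the countable simple dimension
groups other than $\Z$, with an order unit \cite{EHS,Kr,Ma12}.
If $0<d\leq[A]$ in $H_0(\cG)$, then $d$ is the class of a clopen subset of
$A$.

A groupoid is purely infinite if every clopen set $A$ is the source of two
bisections with disjoint ranges in $A$.
Such a groupoid has no invariant probability measure.

\begin{lemma}\label{lem:pi}
Let $\cH$ be minimal and purely infinite.
\begin{enumerate}
\item Every nonempty clopen set has a nonempty proper clopen subset of any
prescribed class in $H_0(\cH)$.
\item Two nonempty clopen sets with the same class are the source and the
range of a bisection.
\end{enumerate}
\end{lemma}

\begin{proof}
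By \cite[Proposition 4.11]{Ma15}, finitely many clopen sets can be carried by
bisections onto disjoint subsets of any nonempty clopen set.
If $U,U'$ have source $B\neq\emptyset$ and disjoint ranges in $B$, then
$B\setminus(r(U)\cup r(U'))$ has class $-[B]$, and $B\setminus r(U)$ is
nonempty with class $0$.
This gives (1).
Assertion (2) is \cite[Theorem 4.2 (3)]{Ma16}.
\end{proof}

In particular, a wide open inclusion into $\cH$ induces an admissible
homomorphism.
If $\cG$ is also minimal and purely infinite, then a homomorphism
$H_0(\cG)\to H_0(\cH)$ is admissible exactly when it is surjective and
preserves the unit class.

\begin{theorem}[{\cite[Corollary E]{Li}}]\label{thm:Li}
For a minimal purely infinite groupoid $\cH$, there is an exact sequence
\[
H_0(\cH)\otimes\Z/2\xrightarrow{\ \zeta\ }\sF(\cH)/\sD(\cH)
\xrightarrow{\ I\ }H_1(\cH)\longrightarrow0 .
\]
If $U$ is a bisection with disjoint source and range, then $\zeta$ sends
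$[s(U)]$ to the class of the transposition of the frame $(s(U),U)$.
\end{theorem}

\subsection{Graph groupoids}

A \emph{rooted graph} $\Delta$ is a countable row-finite directed graph
without sinks, with a vertex $*$ which receives no edge and from which every
vertex is reachable.
Let $X_\Delta$ be the space of infinite paths from $*$, and let
$\cG(\Delta)$ be the reduction of the graph groupoid to $X_\Delta$.
We write $t(\mu)$ for the terminal vertex of a finite path $\mu$.
For finite paths $\mu,\nu$ from $*$ with $t(\mu)=t(\nu)$, let $Z(\mu)$ be the
cylinder of $\mu$, and let $Z(\nu,\mu)$ be the bisection implementing the
prefix replacement $\mu z\mapsto\nu z$.
These bisections form a basis of $\cG(\Delta)$.

If $X_\Delta$ is a Cantor set, then $\cG(\Delta)$ is effective.
By adjoining a root, one sees that the groupoids obtained in this way are
exactly those of graph type.
An irreducible SFT groupoid is one for which $\Delta$ can be chosen finite,
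with the nonroot vertices spanning a strongly connected graph.
It is minimal and purely infinite.
We write $\cH_2$ for the full $2$-shift groupoid, so that $\sF(\cH_2)=V_2$.

Let $W$ be the set of nonroot vertices.
The \emph{row} of a vertex $w$ is the vector $B(w)\in\Z^{(W)}$ obtained by
summing the terminal vertices of the edges leaving $w$.
The rows determine $\Delta$.
Define an endomorphism of $\Z^{(W)}$ by $\partial w:=B(w)-w$.
By \cite[Theorem 4.6]{NO21},
\[
H_0(\cG(\Delta))\cong\Coker\partial,\qquad
H_1(\cG(\Delta))\cong\Ker\partial .
\]
Here $[Z(\mu)]=[t(\mu)]$ for $\mu$ of positive length, and the unit class is
$[B(*)]$.
These isomorphisms are natural for graph maps which are bijective on the
edges leaving each vertex; see \cite[Section 2.3]{Ma26c}.

Every wide open subgroupoid of an SFT groupoid is of graph type
\cite[Proposition 3.8]{Ma26c}.
A minimal groupoid $\cG(\Delta)$ of graph type is AF if $\Delta$ has no
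closed path and purely infinite otherwise, by the proof of
\cite[Corollary 3.9]{Ma26c}.
Minimal AF groupoids are of graph type, via Bratteli diagrams.

\begin{theorem}[{\cite[Theorems 4.1 and 5.2, Corollary 6.12]{Ma26c}}]
\label{thm:matui}
Let $\cH$ be an irreducible SFT groupoid.
The fully amplified maximal subgroups of $\sF(\cH)$ are exactly the groups
$\sF(\cG)$, where $\cG\subsetneq\cH$ is prime and one of the following holds.
\begin{enumerate}
\item $\cG$ is minimal, $\sN(\cG)=\sF(\cG)$, and $H_1(\cG)\to H_1(\cH)$ is
surjective.
\item $\cG=\cH|X_1\sqcup\cH|X_2$ for a clopen partition $X=X_1\sqcup X_2$
with $[X_1]\neq[X_2]$.
\item $\cG$ is exceptional.
\end{enumerate}
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Overgroups of alternating groups}\label{sec:overgroups}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $\cH$ is an arbitrary ample groupoid.
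Until Corollary~\ref{cor:prime}, we fix a wide open subgroupoid $\cG$ whose
orbits are infinite.
We first record two properties of alternating groups.
We then attach a subgroupoid to each overgroup of $\sA(\cG)$ and deduce the
maximality criteria.

A tuple of arrows is \emph{separated} if its entries have a common source and
pairwise distinct ranges.
Every separated tuple lies in a frame, and two such frames agree over a
neighborhood of the source.
For $\alpha\in\sF(\cH)$ and $g\in\cH$, let $\alpha g$ be the unique arrow in
$U_\alpha g$.

\begin{lemma}\label{lem:transitive}
Let $k_1,\dots,k_n\in\cG$ have pairwise distinct sources and pairwise
distinct ranges.
Then some $\alpha\in\sA(\cG)$ satisfies $k_i\in U_\alpha$ for all $i$.
\end{lemma}

\begin{proof}
Since orbits are infinite, there are arrows $k_i'\in\cG$ with
$s(k_i')=s(k_i)$ whose ranges are distinct from each other and from all
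$s(k_j)$ and $r(k_j)$.
Suppose first that the $2n$ points $s(k_j),r(k_j)$ are distinct.
Choose frames in $\cG$ through the triples $(s(k_i),k_i,k_i')$ whose $3n$
levels are disjoint, and take the product of their three-cycles.
In general, apply this case to the families $(k_i')_i$ and
$(k_i(k_i')^{-1})_i$, and compose.
\end{proof}

Thus the bisections $U_\alpha$ with $\alpha\in\sF(\cG)$ cover $\cG$.
It follows that $\sN(\cG)$ consists precisely of the elements normalizing
$\cG$.
The same holds for every open subgroupoid containing $\cG$.

\begin{lemma}\label{lem:unique}
Let $\cK,\cK'$ be open subgroupoids containing $\cG$.
If $\sA(\cK)\subset\sN(\cK')$, then $\cK\subset\cK'$.
\end{lemma}

\begin{proof}
The arrows with distinct source and range generate $\cK$, so let $g\in\cK$ be
such an arrow.
Choose $k\in\cG$ such that $(s(g),g,k)$ is separated.
Lemma~\ref{lem:transitive}, applied to $\cK$, gives $\alpha\in\sA(\cK)$ such
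that $U_\alpha$ contains $g$ and the unit $r(k)$.
Then $kg^{-1}\in U_\alpha\cG U_\alpha^{-1}\subset\cK'$, and so $g\in\cK'$.
\end{proof}

Fix a group $L$ with $\sA(\cG)\subset L\subset\sF(\cH)$.
A separated triple $(g_1,g_2,g_3)$ is \emph{good} if it lies in a frame
$(U_1,U_2,U_3)$ such that $L$ contains the three-cycles of
$(U_1B,U_2B,U_3B)$ for every nonempty clopen $B\subset s(U_1)$.
Goodness has the following properties.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item It is preserved by reordering, by multiplying all three entries on the
right by one arrow, and by $(g_i)\mapsto(\alpha g_i)$ for $\alpha\in L$.
\item If a separated quadruple or quintuple is the union of two good
subtriples, then all its subtriples are good.
\item It depends only on the cosets $\cG g_i$, and a separated triple
contained in one coset is good.
\end{enumerate}
For (a), right multiplication does not change the matrix units of a small
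frame, and $\alpha$ conjugates its three-cycles.
For (b), take a small frame through the whole tuple, and use that two
three-cycles whose supports cover $n$ points generate $A_n$ for $n=4,5$.
For (c), let $(g_i)$ and $(k_ig_i)$ be separated, with $k_i\in\cG$.
By Lemma~\ref{lem:transitive}, $k_ig_i=\alpha g_i$ for some
$\alpha\in\sA(\cG)\subset L$, so (a) applies.
The last assertion of (c) follows from (a) and $\sA(\cG)\subset L$.

Every finite list of cosets in $s^{-1}(x)$, with repetitions allowed, has
separated representatives.
By (c), we may therefore speak of good triples of cosets, and (b) holds for
arbitrary lists of cosets in $s^{-1}(x)$.
Write $c\approx d$ if $(c,c,d)$ is good.

\begin{lemma}\label{lem:equiv}
The relation $\approx$ is an equivalence relation on the cosets in
$s^{-1}(x)$.
A triple of cosets is good if and only if its entries are equivalent.
\end{lemma}

\begin{proof}
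The relation is reflexive by (c).
If $(c,d,d')$ is good, then (b), applied to the list $(c,d,d',c)$, shows that
$c\approx d$.
Reordering, we see that any two entries of a good triple are related, in
either order.
In particular, $\approx$ is symmetric.
If $c\approx d\approx d'$, then $(c,c,d)$ and $(d,d',d')$ are good.
By (b), applied to $(c,c,d,d',d')$, the triple $(c,d,d')$ is good.
This proves transitivity and the remaining implication.
\end{proof}

\begin{theorem}\label{thm:overgroups}
There is a unique open subgroupoid $\cK\supset\cG$ such that
$\sA(\cK)\subset L\subset\sN(\cK)$.
\end{theorem}

\begin{proof}
Put $\cK:=\{g\in\cH\mid\cG g\approx\cG s(g)\}$.
By invariance under right multiplication, arrows $g,g'$ with a common source
satisfy $\cG g\approx\cG g'$ if and only if $g(g')^{-1}\in\cK$.
By Lemma~\ref{lem:equiv}, $\cK$ is therefore a subgroupoid containing $\cG$,
and
\begin{equation}\label{eq:good}
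\text{a separated triple }(g_i)\text{ is good}
\iff g_ig_j^{-1}\in\cK\text{ for all }i,j .
\end{equation}

Let $g\in\cK$, and choose $k_1,k_2\in\cG$ such that $(g,k_1,k_2)$ is
separated.
This triple is good.
Take a frame $(U_1,U_2,U_3)$ witnessing this, so small that $U_2\subset\cG$.
Every separated triple in the frame is good, so $U_1U_2^{-1}\subset\cK$ and
$U_1\subset\cK$.
Hence $\cK$ is open.

Every separated triple in a frame contained in $\cK$ is good.
By compactness, the source of the frame has a finite clopen partition such
that the three-cycles over each part lie in $L$.
Multiplying them gives $\sA(\cK)\subset L$.

Let $\alpha\in L$, and let $g\in\cK$ have distinct source and range.
Complete $(g,s(g))$ to a separated triple in $\cK$.
By (a) and \eqref{eq:good}, the arrow $(\alpha g)(\alpha s(g))^{-1}$ lies in
$\cK$, and this arrow is the conjugate of $g$ by $U_\alpha$.
Such arrows $g$ generate $\cK$, so $U_\alpha\cK U_\alpha^{-1}\subset\cK$ for
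all $\alpha\in L$.
Thus $L\subset\sN(\cK)$.
Uniqueness follows from Lemma~\ref{lem:unique}.
\end{proof}

\begin{theorem}\label{thm:criterion}
Suppose that $\cG\neq\cH$, let $\sA(\cH)\subset\Gamma\subset\sF(\cH)$, and
put $N_\Gamma:=\Gamma\cap\sN(\cG)$.
Then $N_\Gamma\neq\Gamma$, and $N_\Gamma$ is maximal in $\Gamma$ if and only
if both of the following hold.
\begin{enumerate}
\item $N_\Gamma\sA(\cH)=\Gamma$.
\item $N_\Gamma$ normalizes no open subgroupoid $\cK$ with
$\cG\subsetneq\cK\subsetneq\cH$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:unique}, $\sA(\cH)\not\subset N_\Gamma$.
Hence $N_\Gamma$ is proper, and maximality implies (1).
If $\cK$ violates (2), then $\Gamma\cap\sN(\cK)$ contains $N_\Gamma$ and
$\sA(\cK)$.
By the same lemma, $\sA(\cK)\not\subset N_\Gamma$ and
$\sA(\cH)\not\subset\sN(\cK)$.
Thus $N_\Gamma$ is not maximal.

Conversely, assume (1) and (2), and let $N_\Gamma\subset L\subset\Gamma$.
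Then $\sA(\cG)\subset L$, and the subgroupoid $\cK$ of
Theorem~\ref{thm:overgroups} is normalized by $N_\Gamma$.
If $\cK=\cG$, then $L=N_\Gamma$.
Otherwise $\cK=\cH$ by (2), so $L\supset N_\Gamma\sA(\cH)=\Gamma$.
\end{proof}

\begin{corollary}\label{cor:prime}
Let $\cH$ be minimal, let $\cG\subsetneq\cH$ be any prime wide open
subgroupoid, and let $\sA(\cH)\subset\Gamma\subset\sF(\cH)$.
Then $N_\Gamma:=\Gamma\cap\sN(\cG)$ is proper in $\Gamma$, and it is maximal
if and only if $N_\Gamma\sA(\cH)=\Gamma$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:criterion}, we may assume that $\cG$ has a finite orbit
$Y$.
The arrows $g$ with $s(g)\in Y\Leftrightarrow r(g)\in Y$ form a proper
subgroupoid containing $\cG$, which is open because $Y$ is finite.
It equals $\cG$ by primeness, so $\sF(\cG)$ is the stabilizer of $Y$.
By Lemma~\ref{lem:transitive}, $\sA(\cH)$ acts highly transitively on each
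$\cH$-orbit, and can fix finitely many points of other orbits at the same
time.
Hence $Y$ is the set of points with finite $\sF(\cG)$-orbit, and
$\sN(\cG)=\sF(\cG)$.
The action of $\Gamma$ on the subsets of size $\#Y$ of the $\cH$-orbit
containing $Y$ is primitive \cite[Theorem 2.2]{BBQS}, and $\sA(\cH)$ is
transitive on them.
So $N_\Gamma$ is maximal and $N_\Gamma\sA(\cH)=\Gamma$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Prime AF subgroupoids}\label{sec:AF}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout this section, $\cH$ is minimal and purely infinite.
Let $\cG$ be minimal and AF, and let $\phi:H_0(\cG)\to H_0(\cH)$ be
admissible.
We embed $\cG$ by a back-and-forth construction, as in the classification of
AF groupoids \cite{Kr}.
The additional step is Lemma~\ref{lem:twist}: a bisection not yet in the
image can be made to generate any prescribed bisection over the image.

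A \emph{stage} consists of tower partitions $\cT$ of $\cG$ and $\cS$ of
$\cH$, together with a bijection $\psi$ between their levels.
We require that $\psi$ match towers with towers and bases with bases, and
that $[\psi(A)]=\phi[A]$ for every level $A$.
Then $\psi$ extends to the bisections which are unions of matrix units, and
it preserves products and inverses.
A stage \emph{extends} another if both partitions are refined and the maps
$\psi$ are compatible.
Let $\cK(\cS)$ be the union of the matrix units of $\cS$.

A refinement of $\cT$ amounts to a tower partition of the reduction of $\cG$
to the union of the bases, in which each base is a union of levels.
Indeed, one passes from the latter to the former by multiplying with the
matrix units of $\cT$.
The same holds for $\cS$.
To extend a stage, it therefore suffices to match tower partitions of these
two reductions, compatibly with $\phi$, so that levels in a base $A$
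correspond to levels in $\psi(A)$.

\begin{lemma}\label{lem:extend}
Let $(\cT,\cS)$ be a stage.
\begin{enumerate}
\item Every refinement $\cT'$ of $\cT$ occurs in an extension $(\cT',\cS')$.
\item For every clopen set $C\subset X$, there is an extension in which $C$
is a union of levels.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each base $A$ of $\cT$ is a union of levels $A_1,\dots,A_n$ of $\cT'$.
Since $\sum_j\phi[A_j]=[\psi(A)]$, Lemma~\ref{lem:pi} (1) gives a partition
of $\psi(A)$ into nonempty clopen sets of classes $\phi[A_j]$.
Sets corresponding to levels of one tower of $\cT'$ have the same class, so
Lemma~\ref{lem:pi} (2) joins them into a tower.

(2) Partition each base $\psi(A)$ into nonempty clopen sets $C_j$ whose
translates under the matrix units are contained in $C$ or disjoint from it.
By admissibility, $A$ has a partition into nonempty clopen sets $A_j$ with
$\phi[A_j]=[C_j]$.
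Use the $A_j$ and $C_j$ as towers with one level.
\end{proof}

\begin{lemma}\label{lem:five}
Let $Z\subset X$ be nonempty and clopen, and let $R_1,\dots,R_m$ be nonempty
bisections of $\cH|Z$, where $m\geq1$.
There are $\gamma_1,\dots,\gamma_5\in\sF(\cH|Z)$ such that the subgroupoid
generated by the $U_{\gamma_j}$ contains every $R_i$.
\end{lemma}

\begin{proof}
Choose bisections $S,T$ with source $Z$ and disjoint ranges in $Z$, and a
partition $Z=Z'\sqcup Z''$ into nonempty clopen sets.
The sets $r(S^iT)$, $i\geq1$, are pairwise disjoint subsets of $r(S)$.
Hence
\[
R:=\bigsqcup_{i=1}^m(S^iT)R_i(S^iT)^{-1}
\]
is a bisection, and $R_i=(S^iT)^{-1}R(S^iT)$.
Each of $SZ'$, $SZ''$, $TZ'$, $TZ''$ and $R$ has source and range properly
contained in $Z$.
The two complements have the same class, so by Lemma~\ref{lem:pi} (2) each of
these five bisections extends to an element of $\sF(\cH|Z)$.
\end{proof}

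\begin{lemma}\label{lem:twist}
Let $(\cT,\cS)$ be a stage, and let $U,U'$ be nonempty bisections of $\cH$
with $U\not\subset\cK(\cS)$.
There is an extension $(\cT',\cS'')$ such that
$U'\subset\cK(\cS'')\vee U$.
\end{lemma}

\begin{proof}
Since $\cK(\cS)$ is compact, $U\setminus\cK(\cS)$ is nonempty and open.
Multiplying a piece of it on both sides by matrix units, we obtain a nonempty
bisection
\[
C\subset(\cK(\cS)\vee U)\setminus\cK(\cS),\qquad
s(C)\subset\psi(A),\quad r(C)\subset\psi(A'),
\]
where $A,A'$ are bases of $\cT$, possibly equal.
As $C$ contains no unit and $\cH$ is effective, we may shrink $C$ so that
$s(C)$ and $r(C)$ are disjoint and their union contains no base.
By minimality, $\cG$ has a nonempty bisection $C_0$ with $s(C_0)\subset A$
and $r(C_0)\subset A'$ having the same two properties.
By Lemma~\ref{lem:pi} (1), we may shrink $C$ again so that
$[s(C)]=\phi[s(C_0)]$.
The towers $(s(C_0),C_0)$ and $(s(C),C)$, together with the remainders of the
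bases as towers with one level, define an extension.

Every $\cG$-orbit meets $r(C_0)$ in infinitely many points.
By compactness and Lemma~\ref{lem:extend} (1), there is a further extension
$(\cT',\cS')$ in which every tower of $\cS'$ has at least five levels in
$r(C)$.
Put $\cK':=\cK(\cS')$, so that $C\subset\cK'$.
Choosing five such levels in each tower gives disjoint clopen sets
$Z_1,\dots,Z_5\subset r(C)$.
They meet every $\cK'$-orbit, and each is the range of a bisection of $\cK'$
with source $Z:=Z_1$.
By compactness, $U'\subset\cK'(R_1\cup\dots\cup R_m)\cK'$ for some nonempty
bisections $R_i$ of $\cH|Z$.
Take $\gamma_1,\dots,\gamma_5$ from Lemma~\ref{lem:five}.
Let $\beta\in\sF(\cH)$ act on $Z_j$ as the copy of $\gamma_j$ transported by
$\cK'$, and trivially outside $\bigcup_jZ_j$.
Then
\begin{equation}\label{eq:beta}
U'\subset\cK'\vee U_\beta .
\end{equation}

The element $\beta$ is supported in the base $\psi(A')$.
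Let $\alpha\in\sF(\cH)$ act as a copy of $\beta$ on every level of the tower
of $\cS$ with this base, and trivially on the other towers.
Conjugation by $U_\alpha$ fixes each matrix unit of $\cS$ and preserves
homology classes.
Hence the conjugate $\cS''$ of $\cS'$ by $U_\alpha$ gives another extension
$(\cT',\cS'')$ of $(\cT,\cS)$.

Put $\cK:=\cK(\cS'')\vee U$.
It contains $\cK(\cS)$, and therefore $C$.
Since $\alpha$ is trivial on $s(C)$ and equals $\beta$ on $r(C)$, it also
contains $U_\alpha CU_\alpha^{-1}=U_\beta C$.
Thus $\cK$ contains $U_\beta CC^{-1}$, and hence $U_\beta$.
It follows that $\cK$ contains $U_\alpha$ and
$\cK'=U_\alpha^{-1}\cK(\cS'')U_\alpha$.
Now \eqref{eq:beta} gives $U'\subset\cK$.
\end{proof}

\begin{theorem}\label{thm:AF}
There is an isomorphism, inducing $\phi$, of $\cG$ onto a proper prime wide
open subgroupoid of $\cH$.
\end{theorem}

\begin{proof}
Start with the stage whose only levels are the two unit spaces.
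Enumerate in one sequence the bisections of $\cG$, the clopen subsets of $X$,
and the pairs $(U,U')$ of nonempty bisections of $\cH$.
We construct successive extensions $(\cT_n,\cS_n)$.
For an item of the first or second kind, use Lemma~\ref{lem:extend} to make
it a union of matrix units.
For a pair $(U,U')$, apply Lemma~\ref{lem:twist} if
$U\not\subset\cK(\cS_n)$, and do nothing otherwise.

In the limit, $\psi$ is defined on all bisections of $\cG$ and preserves
products and inverses.
It restricts to an isomorphism between the Boolean algebras of clopen sets,
which is induced by a homeomorphism $h:\cG^{(0)}\to X$.
Since $\psi(RAR^{-1})=\psi(R)\psi(A)\psi(R)^{-1}$ for bisections $R$ and
clopen sets $A$, the map $h$ conjugates the partial homeomorphism of $R$ to
that of $\psi(R)$.
Passing to germs gives an isomorphism of $\cG$ onto
$\cG':=\bigcup_n\cK(\cS_n)$ which induces $\phi$.

As $\cG'$ is AF, it is a proper subgroupoid.
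If a bisection $U$ is not contained in $\cG'$, then it is contained in no
$\cK(\cS_n)$.
By construction, $\cG'\vee U$ then contains every bisection $U'$.
Hence $\cG'$ is prime.
\end{proof}

\begin{proposition}\label{prop:AFmax}
Let $\cG'\subset\cH$ be a prime minimal AF wide open subgroupoid.
Then $\sN(\cG')=\sF(\cG')$.
For $\sD(\cH)\subset\Gamma\subset\sF(\cH)$, the group $\Gamma\cap\sF(\cG')$
is maximal in $\Gamma$ if and only if $\Gamma\subset\Ker I$.
\end{proposition}

\begin{proof}
An element $\alpha\in\sN(\cG')$ acts affinely on the nonempty compact convex
set of $\cG'$-invariant probability measures, so it fixes one of them.
This measure is invariant under $\cG'\vee U_\alpha$, which is therefore not
$\cH$.
By primeness, $U_\alpha\subset\cG'$.

The group $H_0(\cH)$ is generated by the classes $[s(U)]$, where
$U\subset\cG'$ is a bisection with disjoint source and range.
Theorem~\ref{thm:Li} gives $\Ker I\subset\sF(\cG')\sD(\cH)$, and equality
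holds because $H_1(\cG')=0$.
Hence $(\Gamma\cap\sF(\cG'))\sD(\cH)=\Gamma\cap\Ker I$, and
Corollary~\ref{cor:prime} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:AF}]
Only the last assertion remains.
Choose a countable free abelian group $F$, a surjection $q:F\to H_0(\cH)$,
and $x_0\in F$ with $q(x_0)=[X]$.
For a nonempty set $P$ of primes, put
\[
D_P:=\Z[1/p\mid p\in P]\oplus F ,
\]
and declare the nonzero positive elements to be those with positive first
coordinate.
This is a simple dimension group.
Let $\cG_P$ be the minimal AF groupoid associated with $D_P$ and the order
unit $(1,x_0)$.
The map $(a,x)\mapsto q(x)$ is admissible, since $a>0$ can be taken
arbitrarily small without changing $x$.

By Theorem~\ref{thm:AF}, we may regard $\cG_P$ as a prime subgroupoid of
$\cH$.
For $\sD(\cH)\subset\Gamma\subset\Ker I$, the group $\Gamma\cap\sF(\cG_P)$ is
locally finite, maximal in $\Gamma$, and contains $\sD(\cG_P)$.
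A prime $p$ lies in $P$ exactly when $D_P$ has a nonzero element divisible by
all powers of $p$.
By Theorem~\ref{thm:iso}, these maximal subgroups are pairwise nonisomorphic.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Prime subgroupoids of SFT groupoids}\label{sec:SFT}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on, $\cH$ is an irreducible SFT groupoid.
We realize purely infinite and exceptional groupoids as prime subgroupoids of
$\cH$.
In both cases we first modify the given graph without changing its groupoid.
We then replace each vertex by a finite tree, with the sizes of the trees
growing fast enough to tell the vertices apart.

\subsection{Moves on rooted graphs}

The following operations are variants of the standard flow equivalence moves
\cite{Fr,BP,CG}.
We include a proof because we apply infinitely many of them at once.
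A complete prefix set at $w$ is a finite set of paths of positive length from
$w$ such that every infinite path from $w$ has exactly one prefix in it.
After each operation, we discard the vertices which are no longer reachable
from the root.

\begin{lemma}\label{lem:moves}
Let $\Delta$ be a rooted graph such that $X_\Delta$ is a Cantor set.
Each operation below yields a rooted graph $\Delta'$ and an isomorphism
$\cG(\Delta')\cong\cG(\Delta)$ preserving the $H_0$-classes of the surviving
vertices.
\begin{enumerate}
\item Let $D\subset W$ be such that no infinite path stays in $D$.
Delete $D$, and take as edges the paths of positive length with endpoints
outside $D$ and intermediate vertices in $D$.
\item Let $D$ be a set of vertices.
For each $w\notin D$, replace the edges leaving $w$ by a complete prefix set
at $w$ whose intermediate vertices lie in $D$.
\item Let $R\subset W$ be reachable from every vertex.
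At each $w\notin R$, mark one edge beginning a shortest path to $R$.
Replace the edges leaving $w\notin R$ by the paths which follow marked edges
until they reach $R$ or have traversed one unmarked edge.
\end{enumerate}
After \textup{(3)}, every vertex outside $R$ has an edge into $R$.
\end{lemma}

\begin{proof}
In each case, the new edges leaving a vertex form a complete prefix set in
$\Delta$; in (1), finiteness follows from K\H{o}nig's lemma.
Concatenation is therefore a homeomorphism $X_{\Delta'}\to X_\Delta$, and it
carries prefix replacements to prefix replacements.

Conversely, consider the germ at $\mu z$ of a prefix replacement
$\mu z\mapsto\nu z$ of $\Delta$.
It comes from $\Delta'$ provided that the decompositions of $\mu z$ and
$\nu z$ into new edges have a common cut point in $z$.
In (1) and (2), every visit to a vertex outside $D$ is a cut point.
In (2), if $z$ eventually stays in $D$, then both paths are eventually cut at
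every vertex.
In (3), there is a cut at each visit to $R$ and after each unmarked edge, and
$z$ has infinitely many such positions.
\end{proof}

We call (1) \emph{contracting} $D$.
To \emph{group} a nonzero part $b$ of a row is to replace it by a new vertex
whose row is $b$.
This is the inverse of a contraction, and the new vertex has class $[b]$.
To \emph{expand} an edge from $w$ to $u\neq w$ is to replace $B(w)$ by
$B(w)+\partial u$.
By (2), we may perform finitely many expansions in every row outside a set
$D$ simultaneously, provided that the vertices $u$ lie in $D$.

\begin{lemma}\label{lem:ambient}
One has $\cH\cong\cG(\Sigma)$ for a finite rooted graph $\Sigma$ in which
every coefficient of $\partial v$ is positive for every nonroot vertex $v$.
\end{lemma}

\begin{proof}
Among the finite rooted graphs for $\cH$ whose nonroot part is strongly
connected, choose one with the fewest vertices.
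Every nonroot vertex has a loop, since otherwise it could be contracted.
If there is only one such vertex, it has at least two loops.
Otherwise, expanding an edge from $w$ to $u$ adds $\partial u\geq0$ to
$B(w)$.
By strong connectivity, repeated expansions give edges from $w$ to all other
nonroot vertices, and then a second loop at $w$.
\end{proof}

We identify $\cH$ with $\cG(\Sigma)$.
Let $V$ be the set of nonroot vertices of $\Sigma$, let $E$ be the set of
edges between them, and let $vE$ be the set of edges leaving $v$.
Write $\partial_\Sigma$ for the map $\partial$ of $\Sigma$, and $a$ for the
row of its root.
At each $v\in V$, fix two distinct loops $e_v$ and $f_v$.
Put $E^\circ:=E\setminus\{e_v\mid v\in V\}$ and $vE^\circ:=vE\cap E^\circ$.
Thus $\partial_\Sigma v=\sum_{e\in vE^\circ}t(e)$.

\subsection{Graphs over $\Sigma$}

We use the description of subgroupoids in \cite[Section 3]{Ma26c}, which
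extends the type graphs of \cite{BBQS}.
A \emph{graph over $\Sigma$} is a rooted graph $\Lambda$ with a
root-preserving graph map $\tau:\Lambda\to\Sigma$ which is bijective on the
edges leaving each vertex.
We call the vertices $P$ of $\Lambda$ \emph{states}, and we call $\tau(P)$
the \emph{type} of $P$.
For a path $\eta$ from $\tau(P)$, let $P\eta$ be the end of its lift starting
at $P$.
Put $\ell(\mu):=*\mu$ for a path $\mu$ from the root.
Then $\tau$ identifies $X_\Lambda$ with $X$, and $\cG(\Lambda)$ with the wide
open subgroupoid
\[
\bigcup\{Z(\nu,\mu)\mid\ell(\mu)=\ell(\nu)\}\subset\cH .
\]
The inclusion acts on homology by $\tau$.

Let $\cK\supset\cG(\Lambda)$ be an open subgroupoid of $\cH$.
For paths with the same terminal vertex, write $\ell(\mu)\equiv\ell(\nu)$ if
$Z(\nu,\mu)\subset\cK$.
This is a well-defined equivalence relation on the states of each type, and
$P\equiv P'$ implies $P\eta\equiv P'\eta$.
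If $\cK\neq\cG(\Lambda)$, choose $Z(\nu,\mu)\subset\cK$ containing an arrow
outside $\cG(\Lambda)$, with source $\mu z$.
The lifts of $z$ from $\ell(\mu)$ and $\ell(\nu)$ give sequences of states
with
\begin{equation}\label{eq:pair}
P_n\equiv P_n',\qquad P_n\neq P_n'\qquad(n\geq0).
\end{equation}
We also note that
\begin{equation}\label{eq:local}
\text{if $\cK$ is minimal and contains some $\cH|Z(\mu)$, then $\cK=\cH$.}
\end{equation}
Indeed, every arrow of $\cH$ can be moved into $\cH|Z(\mu)$ by multiplying on
both sides with arrows of $\cK$.

The graphs $\Lambda$ constructed below have the following shape.
The states are partitioned into a set $O=\{o_v\mid v\in V\}$ with
$\tau(o_v)=v$, a finite tree $T_*$ containing the root, and a finite or
infinite sequence of finite trees $T_1,T_2,\dots$.
The edges of each tree are directed away from its \emph{top}.
Every other edge ends in $O$ or at the top of some $T_i$.
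Paths never return to $T_*$, so we may assume that the sequences in
\eqref{eq:pair} avoid it.

\begin{lemma}\label{lem:descent}
Let $(P_n)$ and $(P_n')$ be the states along two infinite paths avoiding
$O\cup T_*$.
For some $n$, one of $P_n,P_n'$ is the top of a tree $T_i$, and the other
lies in a tree $T_j$ with $j\leq i$.
\end{lemma}

\begin{proof}
Suppose not, and let $m_n$ be the larger of the indices of the trees
containing $P_n$ and $P_n'$.
When one path arrives at a top at time $n$, its index is strictly smaller
than that of the other.
The other path is then not at a top, so it has not changed trees.
Thus $m_n=$ (index of the other path) $\leq m_{n-1}$, and the newly entered
tree has index less than $m_{n-1}$.
In particular, $(m_n)$ is nonincreasing.
Both paths arrive at tops infinitely often, so for every $n$ there is $n'>n$
with $m_{n'}<m_n$.
This is impossible.
\end{proof}

\subsection{Purely infinite subgroupoids}

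In this subsection, $\cG$ is minimal, purely infinite and of graph type, and
$\phi:H_0(\cG)\to H_0(\cH)$ is a surjection preserving the unit class.
Put $M:=\#E+1$.

\begin{lemma}\label{lem:normalform}
There are a rooted graph $\Delta$ with $\cG(\Delta)\cong\cG$, distinct
vertices $o_v\in W$ $(v\in V)$ and $y_e\in W$ $(e\in E^\circ)$, and a map
$\tau:W\to V$ with the following properties.
\begin{enumerate}
\item $\phi[w]=[\tau(w)]$ for all $w\in W$, and $\tau(o_v)=v$,
$\tau(y_e)=t(e)$.
\item $B(o_v)=o_v+\sum_{e\in vE^\circ}y_e$.
\item Every other row, including that of the root, contains each $o_v$ at
least $M$ times.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with any rooted graph for $\cG$, and choose a vertex $p$ on a closed
path.
By minimality, every vertex can reach $p$.
Since no cylinder is a singleton, there are two incomparable closed paths at
$p$, and hence two distinct first-return paths at $p$.
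Apply Lemma~\ref{lem:moves} (2) to the smallest complete prefix set at $p$
containing these two paths, with $D$ the complement of $\{p\}$.
We may thus assume that $p$ has two loops.

By Lemma~\ref{lem:pi} (1), every class in $H_0(\cG)$ is represented by a
nonnegative vector supported on the vertices reachable from $p$.
As $\phi$ is surjective, there are such vectors $d_e$ $(e\in E^\circ)$ and
$b_v$ $(v\in V)$ with
\[
d_e\geq Mp,\quad\phi[d_e]=[t(e)],\qquad
b_v\geq p+\sum_{e\in vE^\circ}d_e,\quad\phi[b_v]=[v].
\]

We first arrange that $B(p)\geq Mp+\sum_vb_v$.
Let $b$ be the current row of $p$.
Group one loop at $p$ into a new vertex $p'$, and expand the edge from $p'$
to $p$.
Then both $p$ and $p'$ have row $b-p+p'$.
Expanding the edge from $p$ to $p'$ a total of $k$ times changes the row of
$p$ to $p'+(k+1)(b-p)$.
Since $p$ had two loops, every vertex occurring in $b$ now occurs as often as
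we wish.
Next, expand one edge from $p$ to each vertex $u\neq p$ occurring in $b$.
This adds the successors of $u$ to the row and removes no vertex from it.
The rows of the other old vertices are unchanged.
Finitely many rounds, followed by one more multiplication, give the required
inequality.

Now apply Lemma~\ref{lem:moves} (3) with $R=\{p\}$, and then expand one edge
into $p$ in every row other than that of $p$.
The row of $p$ is unchanged, and every row is now at least $Mp$.

Write $B(p)=b_\infty+\sum_vb_v$, so that $b_\infty\geq Mp$.
Group $b_v$ into a vertex $o_v$ and $b_\infty$ into a vertex $o_\infty$, and
contract $p$.
The effect on rows is the substitution of $o_\infty+\sum_vo_v$ for $p$, which
we denote by a bar.
Every row now contains each $o_v$ at least $M$ times, and so does each
$\bar d_e$.
Moreover,
\[
B(o_v)=\bar b_v=o_v+\sum_{e\in vE^\circ}\bar d_e+x_v,\qquad x_v\geq0 .
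\]
Taking classes gives $\phi[x_v]=-[\partial_\Sigma v]=0$.
Add $x_v$ to one of the $\bar d_e$ with $e\in vE^\circ$, and group the
resulting vectors into vertices $y_e$.
Then (2) and (3) hold, $\phi[o_v]=[v]$, and $\phi[y_e]=[t(e)]$.

It remains to adjust the classes of the set $S$ of remaining nonroot
vertices.
Fix $v_0\in V$.
The classes $[t(e)]$, $e\in E^\circ$, include all $[v]$, so they generate
$H_0(\cH)$ as a monoid by Lemma~\ref{lem:pi} (1).
For each $w\in S$, choose a nonnegative combination $n_w$ of the $y_e$ with
$\phi[w]-\phi[n_w]=[v_0]$.
Expanding an edge into $o_v$ adds $\sum_{e\in vE^\circ}y_e$ to a row, so we
may assume that $B(w)\geq n_w$ for all $w\in S$.
Group $B(w)-n_w$ into a new vertex $w'$.
There are now no edges from $S$ to $S$, and we contract $S$.
This preserves (2) and (3), and $\phi[w']=[v_0]$.
Setting $\tau(w'):=v_0$ completes the proof.
\end{proof}

In the next proof, a single loop at each vertex of $\Sigma$ is used to
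separate states.
A similar device appears in the Higman--Thompson examples of
\cite[Example 6.16]{BBQS}.

\begin{proposition}\label{prop:pi}
There is an isomorphism, inducing $\phi$, of $\cG$ onto a proper prime wide
open subgroupoid $\cG'\subset\cH$ with $\sN(\cG')=\sF(\cG')$.
If $\rank H_1(\cG)\geq\rank H_1(\cH)$, it can be chosen so that
$H_1(\cG')\to H_1(\cH)$ is surjective.
\end{proposition}

\begin{proof}
Take $\Delta$ as in Lemma~\ref{lem:normalform}, put $O:=\{o_v\mid v\in V\}$,
and extend $\tau$ linearly.
Since $\tau$ induces $\phi$, there are a homomorphism $c:\Z^{(W)}\to\Z^V$ and
a vector $c_*\in\Z^V$ with
\begin{equation}\label{eq:chain}
\tau\partial=\partial_\Sigma c,\qquad c(o_v)=v,\qquad
\tau B(*)=a+\partial_\Sigma c_* .
\end{equation}

We first adjust $c$.
The image of $\partial$ is free, so there is a projection $\pi_0$ of
$\Z^{(W)}$ onto $\Ker\partial$.
The vectors $\partial o_v$ are sums over disjoint nonempty sets of vertices,
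so some endomorphism $\lambda$ of $\Z^{(W)}$ satisfies
$\lambda\partial o_v=o_v$ for all $v$.
Then $\pi:=\pi_0(1-\lambda\partial)$ is a projection onto $\Ker\partial$
vanishing on $O$.
Under the rank condition, there is a surjection
$\chi:\Ker\partial\to\Ker\partial_\Sigma$, as both groups are free.
Replacing $c$ by $c+(\chi-c)\pi$ preserves \eqref{eq:chain} and gives
\begin{equation}\label{eq:H1}
c(\Ker\partial)=\Ker\partial_\Sigma .
\end{equation}

Expanding an edge from $w\notin O$ to $o_v$ and adding $v$ to $c(w)$, or to
$c_*$ if $w=*$, preserves \eqref{eq:chain} and the conclusions of
Lemma~\ref{lem:normalform}.
Any family of such expansions replaces $(\partial,c)$ by $(\partial J,cJ)$,
where $J$ fixes $O$ and adds a combination of the $o_v$ to each other vertex.
Since $J$ is an automorphism, \eqref{eq:H1} is preserved as well.
Enumerate $W\setminus O$ as $w_1,w_2,\dots$.
We may thus assume that all coefficients of $c_*$ and of the $c(w_i)$ are at
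least $2$, and that
\begin{equation}\label{eq:growth}
c(w_i)_{v}>c(w_j)_{v}\qquad\text{whenever }j<i\text{ and }v=\tau(w_i).
\end{equation}

We now construct a graph $\Lambda$ over $\Sigma$.
Put $o_ve_v:=o_v$, and $o_ve:=y_e$ for $e\in vE^\circ$.
Let $w=w_i$ and $v=\tau(w)$.
The tree $T_i$ has the states
\[
(w,u,k)\qquad(u\in V,\ 1\leq k\leq c(w)_u),
\]
where $(w,u,k)$ has type $u$.
Its top is $(w,v,c(w)_v)$, which we identify with $w$.
Put $(w,u,k)e_u:=(w,u,k-1)$ for $k\geq2$.
For each $u\neq v$, choose an edge of $\Sigma$ from $v$ to $u$ and let it
lead from the top to $(w,u,c(w)_u)$.

Call the other edges leaving states of $T_i$ \emph{exits}.
The terminal types of the exits add up to
$v+\partial_\Sigma c(w)=\tau B(w)$.
We can therefore assign terminal states to the exits, respecting types, so
that they add up to $B(w)$.
By Lemma~\ref{lem:normalform} (3), we can do this in such a way that
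\begin{equation}\label{eq:exits}
(w,u,1)e=o_{t(e)}\quad(u\in V,\ e\in uE),\qquad wf_v=o_v .
\end{equation}

For $T_*$, start with the edges leaving the root of $\Sigma$, and replace a
path ending at $u$ by its one-edge extensions $(c_*)_u$ times for each
$u\in V$.
This is possible because paths ending at every $u$ are present after the
first step.
We obtain a complete prefix set whose terminal vertices add up to
$\tau B(*)$.
Let $T_*$ be the tree of its proper prefixes, and match its exits with
$B(*)$.

Contracting all states outside $W\cup\{*\}$ gives back $\Delta$.
Hence $\cG':=\cG(\Lambda)$ is isomorphic to $\cG$, and the inclusion induces
$\phi$.
For $x\in\Ker\partial$, replace each $w_i$ in $x$ by the sum of the states of
$T_i$.
The result lies in the kernel of the map $\partial$ of $\Lambda$, and $\tau$
sends it to $c(x)$.
So \eqref{eq:H1} gives surjectivity on $H_1$.

To see that $\cG'\neq\cH$, let $f:=f_v$ and choose $\mu$ with
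$\ell(\mu)=o_v$.
By \eqref{eq:exits}, the lift of $\mu f^\infty$ eventually alternates between
$o_v$ and $y_f$.
Hence the arrow of $Z(\mu f,\mu)$ at $\mu f^\infty$ is not in $\cG'$.

We next prove primeness.
Define the \emph{height} of $o_v$ to be $0$ and that of $(w,u,k)$ to be $k$.
Let $\cK\supsetneq\cG'$ be an open subgroupoid, and take sequences as in
\eqref{eq:pair}.
We claim that $P_n$ and $P_n'$ have different heights for some $n$.
Otherwise neither is ever in $O$, since $o_v$ is the only state of type $v$
and height $0$.
By Lemma~\ref{lem:descent}, at some time one of them is $w_i$ and the other
is a different state of the same type in some $T_j$ with $j\leq i$.
The latter has smaller height, by \eqref{eq:growth} if $j<i$ and by
construction if $j=i$.
This proves the claim.

Suppose that two equivalent states of type $v$ have heights $k>k'$.
Applying $e_v^{k-1}$ gives $(w,v,1)\equiv o_v$ for some $w$.
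By \eqref{eq:exits},
\[
o_{t(e)}\equiv y_e\qquad(e\in vE^\circ).
\]
These pairs again have different heights, and every type occurs among them.
Repeating the argument gives $o_ve\equiv o_{t(e)}$ for all $v\in V$ and
$e\in vE$.
By induction, $o_v\eta\equiv o_{t(\eta)}$ for every path $\eta$ from $v$.
If $\ell(\mu)=o_v$, it follows that $\cK$ contains $Z(\mu\eta',\mu\eta)$
whenever $t(\eta)=t(\eta')$.
Thus $\cK\supset\cH|Z(\mu)$, and $\cK=\cH$ by \eqref{eq:local}.

Finally, let $\alpha\in\sN(\cG')$.
The set of points at which the germ of $\alpha$ lies in $\cG'$ is open.
It is $\cG'$-invariant because $\alpha$ normalizes $\cG'$.
The lift of any path with tail $e_v^\infty$ is eventually constant at $o_v$,
so every arrow of $\cH$ with such a source lies in $\cG'$.
The set is therefore nonempty, and it equals $X$ by minimality.
Hence $\alpha\in\sF(\cG')$.
\end{proof}

\subsection{Exceptional subgroupoids}

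Here the set $O$ will be a copy of $(V,E)$, and we separate states by the
paths which lead from them into $O$.

\begin{proposition}\label{prop:exceptional}
Every exceptional subgroupoid $\cG\subset\cH$ is isomorphic to a prime
exceptional subgroupoid of $\cH$.
\end{proposition}

\begin{proof}
Let $Y$ be the nonempty proper closed invariant set.
Let $\Delta$ be the subgroupoid graph of \cite[Section 3.1]{Ma26c}.
Its states are the classes of finite paths from the root, where $\mu$ and
$\nu$ are identified if $t(\mu)=t(\nu)$ and $Z(\nu,\mu)\subset\cG$.
It is a graph over $\Sigma$ with $\cG(\Delta)=\cG$.
The paths $\mu$ with $t(\mu)=v$ and $Z(\mu)\cap Y=\emptyset$ form one state
$o_v$, and $o_ve=o_{t(e)}$.
The set $Y$ consists of the paths whose lifts avoid $O:=\{o_v\mid v\in V\}$.
From every state outside $O$ there is an infinite path avoiding $O$, and
there is also a path into $O$, since $Y$ is nowhere dense.

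Apply Lemma~\ref{lem:moves} (3) with $R=O$, and then expand one edge into $O$
in every row outside $O$.
In the resulting graph $\Delta_1$, every row contains every $o_v$.
The edges of $\Delta_1$ leaving $w\notin O$ form a complete prefix set in
$\Delta$, which projects to one in $\Sigma$.
Let $T_w^0$ be the tree of its proper prefixes.
The exits of $T_w^0$ are matched with the row of $w$ in $\Delta_1$.

Put $T_*:=T_*^0$, and enumerate the nonroot vertices of $\Delta_1$ outside
$O$ as $w_1,w_2,\dots$.
Define $T_i$ inductively.
Let $v:=\tau(w_i)$, and choose $h_i$ larger than the number of states of
$T^0_{w_i}$ and of each $T_j$ with $j<i$.
The tree $T_i$ begins with a chain of $h_i+1$ states of type $v$, whose top
is identified with $w_i$.
The path $\xi_i:=f_ve_v^{h_i}$ runs along this chain and ends at the top of
$T^0_{w_i}$, which forms the rest of $T_i$.
Every other edge $e$ leaving a state of the chain goes to $o_{t(e)}$.

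This defines a graph $\Lambda$ over $\Sigma$.
Contracting the new states gives $\Delta_1$ with $(h_i+1)\partial o_v$ added
to the row of $w_i$, and this is an expansion of $\Delta_1$.
Hence $\cG':=\cG(\Lambda)$ is isomorphic to $\cG$.
The set $Y$ corresponds to the set $Y'$ of paths whose lifts avoid $O$.
Since $o_ve=o_{t(e)}$, the subgroupoid $\cG'$ is exceptional.

Let $P\neq w_i$ be a state of type $v=\tau(w_i)$ in a tree $T_j$ with
$j\leq i$.
We claim that $P\xi_i\in O$.
If $P$ is on the chain of $T_i$, then already $Pf_v\in O$.
Otherwise the lift of $\xi_i$ takes an exit before its last edge.
It then arrives in $O$ or at a top, and the next edge $e_v$ leads from any
top of type $v$ into $O$.
This proves the claim.
In contrast, there is an infinite path from $w_i\xi_i$ avoiding $O$.

Now let $\cK\supsetneq\cG'$ be an open subgroupoid, and take sequences as in
\eqref{eq:pair}.
They cannot both enter $O$, since they would then coincide.
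If exactly one enters $O$, then $Y'$ is not $\cK$-invariant.
If neither does, then Lemma~\ref{lem:descent} and the claim give
$w_i\xi_i\equiv o_v$ for some $i$, and again $Y'$ is not $\cK$-invariant.
As $Y'$ is the only nonempty proper closed $\cG'$-invariant set, $\cK$ is
minimal.
It contains $\cH|Z(\mu)$ whenever $\ell(\mu)\in O$, so $\cK=\cH$ by
\eqref{eq:local}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Isomorphism types of maximal subgroups}\label{sec:types}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We combine the constructions of Sections~\ref{sec:AF} and~\ref{sec:SFT}, and
then specialize to Thompson's group and to amenable subgroups.

\subsection{Fully amplified maximal subgroups}

\begin{proof}[Proof of Theorem~\ref{intro:SFT}]
(1) The implication (b)$\Rightarrow$(a) is clear, and (a)$\Rightarrow$(c) was
noted in Section~\ref{sec:prelim}.
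Assume (c).
If $\cG$ is AF, apply Theorem~\ref{thm:AF} and Proposition~\ref{prop:AFmax}.
Otherwise $\cG$ is purely infinite, and Proposition~\ref{prop:pi} gives (b).

(2) By Theorem~\ref{thm:matui}, a fully amplified maximal subgroup acting
minimally is $\sF(\cG)$ for a minimal wide open subgroupoid $\cG$ such that
$H_1(\cG)\to H_1(\cH)$ is surjective.
The rank condition follows.
Conversely, under the rank condition we can choose $\cG'$ in (b) so that
$H_1(\cG')\to H_1(\cH)$ is surjective.
In the purely infinite case this is part of Proposition~\ref{prop:pi}.
In the AF case the free abelian group $H_1(\cH)$ has rank zero.
Then $\sF(\cG')$ is maximal by Theorem~\ref{thm:matui}.

(3) Combine Proposition~\ref{prop:exceptional} with Theorem~\ref{thm:matui}.
\end{proof}

By Theorem~\ref{thm:iso}, nonisomorphic groupoids in
Theorem~\ref{intro:SFT} (2) give nonisomorphic maximal subgroups.

For $V_2$ the list is completely explicit.
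Given a rooted graph $\Delta$, let $\Delta^+$ be obtained by adding a vertex
$o$ with two loops, and one edge from every vertex of $\Delta$ to $o$.

\begin{corollary}\label{cor:V}
Up to isomorphism, the fully amplified maximal subgroups of $V_2$ are exactly
the following groups.
\begin{enumerate}
\item $\sF(\cG(\Delta))$, where $\cG(\Delta)$ is minimal and $X_\Delta$ is a
Cantor set.
\item $\sF(\cG(\Delta^+))$, where $\cG(\Delta)$ is minimal.
Here $X_\Delta$ may be finite and $\cG(\Delta)$ need not be effective.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $H_0(\cH_2)=H_1(\cH_2)=0$, case (2) of Theorem~\ref{thm:matui} does not
occur, the zero map is admissible, and the rank condition is vacuous.
By Theorem~\ref{intro:SFT}, it remains to show that the exceptional
subgroupoids of $\cH_2$ are, up to isomorphism, the groupoids
$\cG(\Delta^+)$ in (2).
Take $\Sigma$ to consist of the root, one further vertex with two loops, and
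one edge joining them.

For an exceptional $\cG$, consider the graph $\Delta_1$ in the proof of
Proposition~\ref{prop:exceptional}.
Here $O=\{o\}$, $\partial o=o$, and every row contains $o$.
So $\Delta_1$ is an expansion of $\Delta^+$, where $\Delta$ is obtained from
$\Delta_1$ by deleting $o$.
The groupoid $\cG(\Delta)$ is isomorphic to the restriction of $\cG$ to $Y$,
which is minimal because $Y$ is the only nonempty proper closed invariant set.

Conversely, every vertex of $\Delta^+$ emits at least two edges.
As in \cite[Lemma 11.1]{NO19}, encode the edges leaving each vertex by a
complete binary prefix code, using $0$ and $1$ at $o$.
This identifies $\cG(\Delta^+)$ with a wide open subgroupoid of $\cH_2$.
The paths avoiding $o$ form a closed nowhere dense invariant set $Y$, and the
restriction to $Y$ is minimal.
Outside $Y$ the subgroupoid agrees with $\cH_2$, so the orbits there are
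dense.
Thus the subgroupoid is exceptional.
\end{proof}

In particular, the topological full group of every irreducible SFT groupoid
is isomorphic to a maximal subgroup of $V_2$.

\subsection{Amenable maximal subgroups}

We use the following theorem of Hurtado and Militon \cite[Theorem 1.5]{HM}:
a finitely generated subgroup of $V_2$ has a finite orbit in the Cantor set
or contains a nonabelian free group.

\begin{corollary}\label{cor:amenable}
Let $\cH$ be an irreducible SFT groupoid, and let
$\sD(\cH)\subset\Gamma\subset\sF(\cH)$.
\begin{enumerate}
\item A maximal subgroup $L$ of $\Gamma$ with no nonabelian free subgroup
equals $\Gamma\cap\sF(\cG)$ for a prime minimal AF wide open subgroupoid
$\cG$.
In particular, it is locally finite.
\item $\Gamma$ has an amenable maximal subgroup if and only if
$\Gamma\subset\Ker I$.
\item Up to isomorphism, the amenable maximal subgroups of $V_2$ are exactly
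the groups $\sF(\cG)$ with $\cG$ minimal and AF.
Their isomorphism classes correspond bijectively to those of countable simple
dimension groups other than $\Z$ with an order unit.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By Theorem~\ref{intro:SFT}, or by \cite{NO19}, $\cH$ is isomorphic to a
wide open subgroupoid of $\cH_2$.
Hence every finitely generated subgroup of $L$ has a finite orbit in $X$.
By compactness, $L$ preserves a probability measure.
So does the wide open subgroupoid $\cG:=\bigcup_{\alpha\in L}U_\alpha$, and
therefore $\cG\neq\cH$.
By Lemma~\ref{lem:transitive}, $\Gamma\cap\sF(\cG)$ is proper in $\Gamma$, so
it equals $L$.

Suppose that $\cG$ has a nonempty proper closed invariant set $Y$.
Its stabilizer in $\Gamma$ is proper, so it equals $L$.
Then $L$ contains $\sD(\cH|A)$ for a nonempty clopen set $A$ disjoint from
$Y$.
This group contains a nonabelian free group, because $\sF(\cH|A)$ contains
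$\Z/2*\Z/3$ \cite[Proposition 4.10]{Ma15}.
Hence $\cG$ is minimal.
It is of graph type and has an invariant probability measure, so it is AF.
If $\cG\subsetneq\cK\subsetneq\cH$ for an open subgroupoid $\cK$, then
Lemma~\ref{lem:transitive} gives
$L\subsetneq\Gamma\cap\sF(\cK)\subsetneq\Gamma$.
Thus $\cG$ is prime.

(2) This follows from (1), Proposition~\ref{prop:AFmax} and
Theorem~\ref{intro:AF}.

(3) The first assertion follows from (1) and Corollary~\ref{cor:V}.
The second follows from Theorem~\ref{thm:iso} and the classification of
minimal AF groupoids.
\end{proof}

\begin{remark}
Our classification is up to abstract isomorphism, not up to conjugacy in
$\sF(\cH)$.
It also leaves aside maximal subgroups which are not fully amplified, such as
Thompson's group $T\subset V_2$ \cite{BBQST} and the factor subgroups of
\cite{Ma26a}.
For minimal purely infinite groupoids other than SFT groupoids,
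Theorem~\ref{intro:AF} determines the isomorphism types of prime minimal AF
subgroupoids, but we do not know which purely infinite groupoids occur as
prime subgroupoids.
\end{remark}

\end{document}
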